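\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}_{\varphi}}

\begin{document}
\title[The inverse theorem for localization operators]
{A Short Proof of the Inverse Theorem for Localization Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abreu and D\"orfler showed in 2012 that a Hermite function can be an
eigenfunction of a time-frequency localization operator with Gaussian window
and simply connected localization domain only when that domain is a disc.
Here, their theorem is derived from a one-line inequality for the Poisson
kernel, with no analysis at the boundary of the domain. The same inequality
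gives the corresponding theorem for wavelet localization. As in the original
proof, ``simply connected'' has to mean bounded and without holes. Two spiral
domains show that the statement is false if either requirement is dropped.
\end{abstract}

\maketitle

\section{Introduction}
\begin{center}
{\itshape Thy firmness makes my circle just,\\
And makes me end where I begun.}\\
{\scriptsize (John Donne)}\\[.5cm]
\end{center}

The \emph{circle} has a special place in signal analysis. A device that
records a signal responds only to a limited region of the time-frequency
plane, and it is modelled by a \emph{localization operator}. The
eigenfunctions of this operator are the signals that pass through the device
with their shape unchanged. They can rarely be computed, but
Daubechies~\cite{da88} found them for circular regions, and Daubechies and
Paul~\cite{dapa88} did the same in the time-scale plane.

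We identify $(x,\xi)\in\R^2$ with $z=x+i\xi$, write $dz$ for area measure and
set $D_R=\{|z|<R\}$. The short-time Fourier transform with the window
$\varphi(t)=2^{1/4}e^{-\pi t^2}$ is
\[
\V f(z)=\int_{\R}f(t)\varphi(t-x)e^{-2\pi i\xi t}\,dt ,
\]
and the localization operator $H_\Omega=\V^*\chi_\Omega\V$ of a measurable set
$\Omega\subset\C$ is given by
\begin{equation}\label{eq:H}
\langle H_\Omega f,g\rangle=\int_\Omega \V f(z)\,\overline{\V g(z)}\,dz,
\qquad f,g\in L^2(\R).
\end{equation}
For $\Omega=D_R$, Daubechies' eigenfunctions are the Hermite functions $h_n$.
Abreu and D\"orfler~\cite{abdo12} raised the \emph{inverse problem}:
\begin{itemize}
\item Does a single Hermite eigenfunction force $\Omega$ to be a disc?
\end{itemize}

Call $\C\setminus\overline{\Omega}$ the \emph{exterior} of $\Omega$, and say
that $\Omega$ \emph{has no holes} if its exterior is connected and dense in
$\C\setminus\Omega$. This holds for the inside of any Jordan curve, however
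rough, and for any compact set with connected complement. The main theorem
of~\cite{abdo12} can be stated as follows.

\begin{theorem}\label{th:main}
Let $\Omega\subset\C$ be a bounded measurable set of positive area with no
holes, and suppose that $H_\Omega h_m=\lambda h_m$ for some $m\geq0$. Then
$\Omega$ is the union of a disc $D_R$ and a null set. If $\Omega$ is open,
then $\Omega=D_R$.
\end{theorem}

The hypothesis is worded in~\cite{abdo12} as ``simply connected''. We have
spelled out the sense in which it is used there: the proof
of~\cite[Proposition~2]{abdo12} obtains an identity for
$|w|>\sup_{z\in\Omega}|z|$ and carries it, by analyticity and continuity, to
the whole complement of $\Omega$. In the purely topological sense the
statement is false, since an annulus centered at $0$ becomes simply connected
when a radial slit is removed, and its operator does not change. Nor is this
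only a matter of null sets. In Section~\ref{se:spirals} we construct a simply
connected counterexample of finite area with no holes, and a bounded one with
$\Omega=\operatorname{int}\overline\Omega$. The latter shows that
connectedness of the exterior must also be understood in the formulation
of~\cite[Theorem~2]{ra26}.

We know of three earlier proofs. The original one follows Zalcman~\cite{za87}
and Andersson~\cite{an00}. It extends two Cauchy integrals continuously to
$\partial\Omega$, uses one of them to prove that $0\in\Omega$, and evaluates
the other at a point where the largest disc $D_R\subset\Omega$ touches
$\partial\Omega$. Ramos~\cite{ra26} recently gave two more. Both begin by
producing a compactly supported solution of a distributional free boundary
problem. The first, for $C^1$ boundaries, uses Paley--Wiener theory and a
division lemma. The second builds from the solution a holomorphic function
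with real boundary values and applies the maximum principle. In all three, a
potential has to be followed up to $\partial\Omega$, where its kernel becomes
singular.

Our proof stays in the exterior. The eigenvalue equation implies that the
moments $\int_\Omega z^k\,d\mu$, $k\geq1$, of a certain radial measure $\mu$
vanish. If $P_w$ is the Poisson kernel with its pole at \emph{any} exterior
point $w$, it follows that
\[
\mu(\Omega)=\int_\Omega P_w\,d\mu\leq\int_{D_{|w|}}P_w\,d\mu=\mu(D_{|w|}),
\]
the inequality holding because $D_{|w|}$ is the set where $P_w>0$. So $\Omega$
contains the centered disc of the same measure, which finishes the proof.
There is no need for boundary values, a touching point, a differential
equation or a maximum principle, nor for a separate proof that $0\in\Omega$.

The ingredients are classical. The passage to moments and their summation in
a geometric series are as in~\cite{abdo12}. The Poisson kernel is the test
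function of Kuran's converse to the mean value theorem~\cite{ku72}. He puts
the pole at a touching point, and so does~\cite{abdo12}, whose final integrand
is $(1-P_w)/2$; for related uses of Kuran's function see~\cite{cula23}.
Comparison with the ball of equal measure is also familiar in this subject,
see~\cite{hane93} and the survey~\cite{kuz22}. Our contribution is to replace
the identity at a touching point by the above inequality at an arbitrary
exterior point.

Section~\ref{se:poisson} proves the inequality for general radial measures.
Section~\ref{se:gabor} deduces Theorem~\ref{th:main} and then discusses its
hypotheses, and Section~\ref{se:wavelet} treats wavelet localization.

\section{Double orthogonality and the Poisson kernel}\label{se:poisson}

In this section $0<a\leq\infty$, and $d\mu(z)=\omega(|z|)\,dz$ is a finite
positive measure on $\C$ with $\omega>0$ on $(0,a)$.

\subsection{The Poisson kernel}
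For $z\neq w$ let
\[
P_w(z)=\operatorname{Re}\frac{w+z}{w-z}=\frac{|w|^2-|z|^2}{|w-z|^2}.
\]
This function is positive exactly on $D_{|w|}$, and there
\begin{equation}\label{eq:series}
\frac{w+z}{w-z}=1+2\sum_{k\geq1}\frac{z^k}{w^k}.
\end{equation}
Hence $P_w$ has mean $1$ on each circle $|z|=r<|w|$, and integration in polar
coordinates gives
\begin{equation}\label{eq:disc}
\int_{D_{|w|}}P_w\,d\mu=\mu(D_{|w|}).
\end{equation}

\subsection{Domains with vanishing moments}

\begin{proposition}\label{pr:disc}
Let $\Omega\subset D_a$ be a bounded measurable set of positive area with no
holes, and assume that
\begin{equation}\label{eq:moments}
\int_\Omega z^k\,d\mu(z)=0\qquad\text{for all }k\geq1 .
\end{equation}
Then $\Omega$ is the union of a disc $D_R$ and a null set. If $\Omega$ is
open, then $\Omega=D_R$.
\end{proposition}

\begin{proof}
The function $w\mapsto\int_\Omega\frac{w+z}{w-z}\,d\mu(z)$ is holomorphic on
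the exterior $U$ of $\Omega$. By \eqref{eq:series} and \eqref{eq:moments} it
equals $\mu(\Omega)$ for large $|w|$, hence on all of the connected set $U$.
Taking real parts, and using the sign of $P_w$ and \eqref{eq:disc}, we get
\begin{equation}\label{eq:key}
\mu(\Omega)=\int_\Omega P_w\,d\mu\leq\int_{D_{|w|}}P_w\,d\mu=\mu(D_{|w|}),
\qquad w\in U.
\end{equation}
Let $R$ be the smallest radius with $\mu(D_R)=\mu(\Omega)$. By \eqref{eq:key},
$|w|\geq R$ for all $w\in U$ and so, by density, for all $w\notin\Omega$. Thus
$D_R\subset\Omega$. The two sets have the same measure, so
$\Omega\setminus D_R$ is a null set. If $\Omega$ is open, this null set is
empty, because every neighborhood of a point outside $D_R$ meets
$\C\setminus D_R$ in positive area.
\end{proof}

\section{The inverse problem for Gabor localization}\label{se:gabor}

\subsection{The Hermite functions}
The Hermite functions $h_n(t)=c_ne^{\pi t^2}(d/dt)^ne^{-2\pi t^2}$, $n\geq0$,
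with the usual constants $c_n$, form an orthonormal basis of $L^2(\R)$. Their
Bargmann transforms are the normalized monomials~\cite[Section~3.4]{gr01},
which means that
\begin{equation}\label{eq:hermite}
\V h_n(z)=\Big(\frac{\pi^n}{n!}\Big)^{1/2}e^{-\pi ix\xi}\,
e^{-\pi|z|^2/2}\,\overline{z}^{\,n}.
\end{equation}

\subsection{Proof of Theorem~\ref{th:main}}
Let $d\mu(z)=|z|^{2m}e^{-\pi|z|^2}dz$. By \eqref{eq:H} and \eqref{eq:hermite},
\begin{equation}\label{eq:entries}
\langle H_\Omega h_m,h_{m+k}\rangle
=\frac{\pi^{m+k/2}}{\sqrt{m!\,(m+k)!}}\int_\Omega z^k\,d\mu(z).
\end{equation}
If $H_\Omega h_m=\lambda h_m$, the left side vanishes for every $k\geq1$, and
Proposition~\ref{pr:disc} applies with $a=\infty$. \qed

\subsection{The hypotheses of Theorem~\ref{th:main}}\label{se:spirals}
This subsection is not needed for the proof. It shows that topological simple
connectivity can replace neither boundedness nor connectedness of the
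exterior. Doubly connected counterexamples were obtained, by a Hele--Shaw
flow, in~\cite[Theorem~3]{ra26}.

\begin{proposition}\label{pr:spiral}
For each $0<R\leq\infty$ there is a simply connected domain $S_R\subset D_R$,
with $S_R=\operatorname{int}\overline{S_R}$, such that $h_0$ is an
eigenfunction of $H_{S_R}$ and $S_R$ is not a disc, even up to a null set. The
domain $S_\infty$ has area $1$ and has no holes.
\end{proposition}

\begin{proof}
Put $q=e^{-\pi R^2}$, with $q=0$ if $R=\infty$, and define a decreasing
diffeomorphism $r:(0,1)\to(0,R)$ by
\[
e^{-\pi r(t)^2}=q+(1-q)t .
\]
We have $\pi r(t)^2\leq\log(1/t)$, and $r(t)$ is comparable to $\sqrt{1-t}$
near $t=1$. Therefore $\log r\in L^1(0,1)$ and $r\in L^p(0,1)$ for all
$p<\infty$. For $|\zeta|<1$ set
\[
g(\zeta)=\int_0^1\frac{e^{2\pi it}+\zeta}{e^{2\pi it}-\zeta}\,\log r(t)\,dt,
\qquad F(\zeta)=\zeta e^{g(\zeta)} .
\]
We use two standard facts about Hardy spaces of the unit
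disc~\cite[Chapter~17]{ru87}. The outer function $e^g$ has boundary modulus
$r$ and belongs to $H^p$ whenever $r\in L^p$. The mean of the boundary values
of an $H^1$ function is its value at $0$. Applied to
$F(\zeta)^k(\zeta^k-1)$, they give
\begin{equation}\label{eq:hardy}
\int_0^1F(e^{2\pi it})^k\,(e^{2\pi ikt}-1)\,dt=0,\qquad k\geq1 .
\end{equation}
Near each point of $(0,1)$, $\log r$ agrees with a smooth periodic function,
so $g$ extends continuously to the unit circle minus the point $1$. Hence
$F(e^{2\pi it})=r(t)e^{i\theta(t)}$ with $\theta$ real and continuous on
$(0,1)$.

The map $(t,\beta)\mapsto r(t)e^{i(\theta(t)+\beta)}$ is a homeomorphism of
$(0,1)\times(\R/2\pi\mathbb{Z})$ onto $D_R\setminus\{0\}$. Let $S_R$ and $T_R$
be the images of the open triangles $\{0<\beta<2\pi t\}$ and
$\{2\pi t<\beta<2\pi\}$. Both are simply connected domains with $0$ on their
boundary. The exterior of $S_R$ is $T_R\cup\{|z|>R\}$. It is dense in
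$\C\setminus S_R$, so that $S_R=\operatorname{int}\overline{S_R}$, and it is
connected if $R=\infty$. The area of $S_\infty$ is
$\int_0^\infty2\pi e^{-\pi r^2}r\,dr=1$.

Since $2\pi re^{-\pi r^2}dr=-(1-q)\,dt$, we have for $k\geq1$
\[
\int_{S_R}z^ke^{-\pi|z|^2}dz
=\frac{1-q}{2\pi}\int_0^1F(e^{2\pi it})^k\int_0^{2\pi t}e^{ik\beta}\,d\beta\,dt
=0
\]
by \eqref{eq:hardy}. By \eqref{eq:entries}, which holds for every measurable
set, $H_{S_R}h_0$ is orthogonal to all $h_k$ with $k\geq1$, so it is a multiple
of $h_0$. Finally, $S_R$ meets each circle $|z|=r(t)$ in an arc of angle
$2\pi t\in(0,2\pi)$. It therefore differs from every centered disc by a set of
positive area, and other discs are excluded by Theorem~\ref{th:main}.
\end{proof}

\begin{remark}
For any bounded measurable set satisfying \eqref{eq:moments}, the proof of
\eqref{eq:key} is valid on the unbounded component $U$ of the exterior. This
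extends Proposition~\ref{pr:disc} and Theorem~\ref{th:main} to nonempty
bounded open sets with $\partial\Omega\subset\overline U$, in particular to
all Carath\'eodory domains. Indeed, the disc $D_R$ then misses
$\partial\Omega$, so it lies in $\Omega$ provided that $0\in\Omega$. If
$0\notin\Omega$, let $z_0\in\partial\Omega$ be a point of $\overline\Omega$
nearest to $0$. As $\Omega$ misses $D_{|z_0|}$, \eqref{eq:key} improves to
$\mu(\Omega)\leq\mu(D_{|w|}\setminus D_{|z_0|})$, which is absurd when $w\in U$
is close to $z_0$.
\end{remark}

\section{The inverse problem for wavelet localization}\label{se:wavelet}

The second theorem of~\cite{abdo12} follows from Proposition~\ref{pr:disc}
with a different weight. We omit normalizing constants, which do not affect
eigenfunctions.

\subsection{The wavelet transform and the Laguerre functions}
Let $\widehat f(t)=(2\pi)^{-1/2}\int_\R f(x)e^{-ixt}dx$, and consider the Hardy
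space of all $f\in L^2(\R)$ with $\widehat f=0$ on $(-\infty,0)$. Fix
$\alpha>-1$. In terms of the Laguerre polynomials, an orthogonal system
$\{\psi_n^\alpha\}_{n\geq0}$ in this space is defined by
\[
\widehat{\psi_n^\alpha}(t)=t^{(\alpha+1)/2}e^{-t}L_n^{\alpha+1}(2t),\qquad t>0.
\]
The wavelet transform with the Cauchy wavelet $\psi_0^\alpha$ is, for $z=x+is$
in the upper half plane $\C^+$,
\[
Wf(z)=\Big\langle f,\,s^{-1/2}\psi_0^\alpha\Big(\frac{\cdot-x}{s}\Big)\Big\rangle
=s^{\alpha/2+1}\int_0^\infty t^{(\alpha+1)/2}\widehat f(t)e^{izt}\,dt ,
\]
and the localization operator $Q_\Delta$ of a set $\Delta\subset\C^+$ is given
by
\[
\langle Q_\Delta f,g\rangle=\int_\Delta Wf(z)\,\overline{Wg(z)}\,s^{-2}dz .
\]
The classical Laplace transform
\[
\int_0^\infty t^{\alpha+1}L_n^{\alpha+1}(2t)e^{-pt}\,dt
=\frac{\Gamma(n+\alpha+2)}{n!}\,\frac{(p-2)^n}{p^{\,n+\alpha+2}},
\qquad\operatorname{Re}p>0,
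\]
taken at $p=1-iz$, yields
\begin{equation}\label{eq:laguerre}
W\psi_n^\alpha(z)=\frac{\Gamma(n+\alpha+2)}{n!}\,
\frac{s^{\alpha/2+1}}{(1-iz)^{\alpha+2}}\;u(z)^n,
\qquad u(z)=\frac{z-i}{z+i}.
\end{equation}
Here $u$ is the Cayley map of $\C^+$ onto $D_1$. The sets $\{|u(z)|<R\}$ with
$0<R<1$ are the pseudohyperbolic discs centered at $i$.

\subsection{The inverse problem}

\begin{theorem}\label{th:wavelet}
Let $\Delta$ be a nonempty proper open subset of $\C^+$ such that $u(\Delta)$
has no holes. If $Q_\Delta\psi_m^\alpha=\lambda\psi_m^\alpha$ for some
$m\geq0$, then $\Delta$ is a pseudohyperbolic disc centered at $i$.
\end{theorem}

\begin{proof}
Let $\Omega=u(\Delta)$. We have $s/|1-iz|^2=(1-|u|^2)/4$ and
$s^{-2}dz=4(1-|u|^2)^{-2}du$. So \eqref{eq:laguerre} gives, for $k\geq1$ and
some constants $C_k>0$,
\[
0=\langle\psi_{m+k}^\alpha,Q_\Delta\psi_m^\alpha\rangle
=C_k\int_\Omega u^k\,|u|^{2m}(1-|u|^2)^\alpha\,du .
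\]
Apply Proposition~\ref{pr:disc} with $a=1$ and
$\omega(r)=r^{2m}(1-r^2)^\alpha$, extended by zero for $r\geq1$. It gives
$\Omega=D_R$, and $R<1$ because $\Delta\neq\C^+$.
\end{proof}

\end{document}
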